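\documentclass[a4paper, 11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate, hyperref}
\usepackage[capitalize]{cleveref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dbar}{\bar{\partial}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Lagrangians of minimal Maslov number $n+1$]{Monotone Lagrangians in $\C\P^n$ of minimal Maslov number $n+1$, without Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Konstantinov and Smith that a monotone Lagrangian in $\C\P^n$ of minimal Maslov number $n+1$ is double covered by a topological sphere. We lift the Lagrangian to $\C^{n+1}$ and study Gromov's equation $\dbar u = g$ on the disc. At most one bubble can form, so it misses one of two fixed boundary points. A Lusternik--Schnirelmann argument turns this observation into the theorem, with no need for gluing.
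\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and statement of results}

A Lagrangian $L$ is \emph{monotone} if the symplectic area of discs with boundary on $L$ is a fixed positive multiple of their Maslov index. Its \emph{minimal Maslov number} $N_L$ is the non-negative generator of the group of these indices. The real locus $\R\P^n \subset \C\P^n$ is monotone with $N_L = n+1$, and these two properties already determine its homotopy type. The purpose of this note is to give a simpler proof of the result behind this fact.

\begin{thm}[{Konstantinov--Smith \cite[Theorem 1]{KS}}]
\label{thm:main}
Let $n \geq 2$ and let $L$ be a closed, connected, monotone Lagrangian in $\C\P^n$ with $N_L = n+1$. Then $\pi_1(L) \cong \Z/2$, and the universal cover of $L$ is homeomorphic to $S^n$.
\end{thm}

It follows from \cite[Lemma 3]{HM} that $L$ is homotopy equivalent to $\R\P^n$. When $n=1$ the Lagrangian is a circle, so it is again double covered by $S^n$, although that cover is not universal.

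Our analytic inputs are the Riemann--Roch, Sard--Smale and Gromov compactness theorems, applied to one equation for the standard complex structure on $\C^{n+1}$. We use no Floer complex, spectral sequence, quantum cohomology, gluing theorem or pin structure. As in \cite{KS}, the Poincar\'e conjecture is invoked at the end to pass from a homotopy sphere to a topological one.

\subsection{Relation to previous works}

The mod $2$ cohomology of such Lagrangians was studied by Seidel \cite{Seidel}, Biran \cite{Biran} and Biran--Cornea \cite{BC}. Damian \cite{Damian} lifted Floer homology to covering spaces and applied it to the circle bundle of \cite{BCi, Biran}. This gave the conclusion of \cref{thm:main} when $n$ is odd and $2H_1(L;\Z)=0$; see \cite[Section 3.7]{KS} for further consequences of his method. The proof in \cite{KS} works in $\C\P^n$ itself, and combines lifted Floer theory with the action of quantum cohomology and with Zapolsky's canonical orientations \cite{Zapolsky}. Piccirilli \cite{Piccirilli} has recently carried this approach to other ambient manifolds.

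We borrow several ideas from these papers. The circle bundle is Biran's. The use of covers, and of a mod $2$ calculation to remove the obstruction to working over $\Z$, appears in Damian's approach and in \cite{KS}. Testing the fundamental group against its cyclic subgroups is taken from \cite{KS}.

The equation we study is Gromov's \cite{Gromov}, and dimension counts for it have been used to bound Maslov numbers since Polterovich \cite{Polterovich}. Abouzaid \cite{Abouzaid}, Ekholm--Smith \cite{ES} and Ekholm--Kragh--Smith \cite{EKS} turned its solution space into a bounding manifold in order to detect exotic smooth structures. The pair of moduli spaces in \cref{sec:prelim} is of the same kind as those in \cite{ES, EKS}. Those authors describe the end of the moduli space precisely, by gluing. The point of the present note is that a much cruder description, \cref{lem:ends}, follows from compactness alone and suffices for \cref{thm:main}.

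\subsection{Idea of proof}

Put $m = n+1$ and let $\Gamma \subset S^{2m-1} \subset \C^m$ be the preimage of $L$ under the Hopf map. We consider discs $u$ with boundary on $\Gamma$ which solve $\dbar u = g_t$, where $g_0 = 0$ and $g_1$ is so large that there are no solutions. The solutions homotopic to a constant form a manifold $\M$ with boundary $\Gamma$. Those of Maslov index $-m$ form a finite union of circles $C$, and there are none of lower index.

A divergent sequence in $\M$ must therefore form a single bubble and converge elsewhere to an element of $C$. The bubble cannot sit at both $1$ and $-1$, and the evaluation maps at these two points are homotopic. So the end of $\M$ is covered by two open sets, on each of which evaluation factors through $C$ up to homotopy. A cross-section of the end maps to $\Gamma$ with degree one, and Poincar\'e duality then shows that the homology of $\Gamma$ in degrees at most $m-2$ comes from $C$. The same holds for every cover of $\Gamma$, and this is enough to identify $L$.

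\subsection{Structure of the paper}

\Cref{sec:soft} contains two topological lemmas. \Cref{sec:review} states the standard analytic facts that we need, and \cref{sec:proof} proves \cref{thm:main}.

\section{Soft concepts}
\label{sec:soft}

Throughout, $L$ is as in \cref{thm:main} and $m = n+1 \geq 3$. Let $D \subset \C$ be the closed unit disc. We write $\omega(u)$ and $\mu(u)$ for the area and Maslov index of a disc $u$.

\subsection{The circle bundle}

Let $p \colon S^{2m-1} \to \C\P^n$ be the Hopf map. Normalise the Fubini--Study form so that it pulls back to the restriction of the standard form $\omega$ on $\C^m$. Then $\Gamma = p^{-1}(L)$ is a closed, connected Lagrangian in $\C^m$.

\begin{lem}
\label{lem:bundle}
\leavevmode
\begin{enumerate}[(i)]
\item The Maslov indices of discs in $(\C^m, \Gamma)$ form the group $m\Z$, and every such disc satisfies $\omega(u) = \frac{\pi}{2m}\mu(u)$.
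\item There is a connected double cover $\Lambda \to L$ such that $S^1 \times \Lambda$ is a double cover of $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Every disc in $(\C^m, \Gamma)$ is homotopic relative to its boundary to a disc $u$ in $S^{2m-1}$, and every disc in $(\C\P^n, L)$ has the form $p \circ u$ for such a $u$. The discs $u$ and $p \circ u$ have the same area. They also have the same Maslov index, because the bundle pair of $u$ is the direct sum of that of $p \circ u$ and the trivial pair $(\C u, i\R u)$. Hence $\Gamma$ is monotone and $N_\Gamma = m$. The constant is determined by the disc $z \mapsto zx$, for $x \in \Gamma$, which has area $\pi$ and index $2m$.

(ii) The primitive $\lambda = \frac12 \sum (x_j\,dy_j - y_j\,dx_j)$ of $\omega$ is closed on $\Gamma$, and by (i) its group of periods is $\frac{\pi}{2}\Z$. So the formula
\[
\theta(x) = \exp\Big(4i \int_{x_0}^x \lambda\Big)
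\]
defines a smooth map $\theta \colon \Gamma \to S^1$ which is surjective on $\pi_1$. Since $\lambda_x(ix) = \frac12$, we have $\theta(zx) = z^2\theta(x)$ for $z \in S^1$. Thus $\theta$ is a submersion, and hence a fibre bundle. Its fibre $\Lambda = \theta^{-1}(1)$ is connected by the homotopy exact sequence, and meets each Hopf circle of $\Gamma$ transversely in two antipodal points. Therefore $p \colon \Lambda \to L$ is a double cover, and so is the map $S^1 \times \Lambda \to \Gamma$ given by $(z,x) \mapsto zx$.
\end{proof}

\subsection{Maps of degree one}

Let $R$ be $\Z/2$ or $\Z$. Let $\mathcal{O}$ be the orientation local system of $\Gamma$ over $R$, and $[\Gamma] \in H_m(\Gamma; \mathcal{O})$ the fundamental class. We say that a map $e \colon P \to \Gamma$ has \emph{degree one over $R$} if $[\Gamma] = e_*[P]$ for some class $[P] \in H_m(P; e^*\mathcal{O})$.

Given a map $f \colon C \to \Gamma$ and a cover $\Gamma' \to \Gamma$, possibly infinite, we write $C' \to C$ for the pulled-back cover. It comes with a map $C' \to \Gamma'$. The next lemma is a variant of the classical cup product argument of Lusternik--Schnirelmann theory.

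\begin{lem}
\label{lem:LS}
Let $C$ be a $1$-manifold and $f \colon C \to \Gamma$ a map. Suppose that $e \colon P \to \Gamma$ has degree one over $R$, and that $P$ is the union of open sets $P_-$ and $P_+$, on each of which $e$ is homotopic to a map factoring through $f$. Then $H_k(C'; R) \to H_k(\Gamma'; R)$ is surjective for every cover $\Gamma'$ and every $k \leq m-2$.
\end{lem}

\begin{proof}
Let $\mathcal{E}$ be the local system on $\Gamma$ whose stalks are the free $R$-modules on the fibres of $\Gamma'$. The map in question is then
\[
f_* \colon H_k(C; f^*\mathcal{E}) \to H_k(\Gamma; \mathcal{E}).
\]
By Poincar\'e duality with local coefficients \cite[Chapter 5]{DK}, any class $x$ in the target can be written as
\[
x = \beta \cap [\Gamma] = e_*(e^*\beta \cap [P]) \quad \text{with } \beta \in H^{m-k}(\Gamma; \mathcal{E} \otimes \mathcal{O}).
\]
We have $f^*\beta = 0$, because $m-k \geq 2$. So $e^*\beta$ restricts to zero on $P_-$, and is represented by a cocycle $b$ which vanishes on all simplices in $P_-$. By subdivision, $[P]$ is represented by a cycle $\sigma_- + \sigma_+$, where $\sigma_\pm$ is a chain in $P_\pm$. The cycle $b \cap (\sigma_- + \sigma_+) = b \cap \sigma_+$ lies in $P_+$. Hence $x$ is in the image of $(e|_{P_+})_*$, which is contained in the image of $f_*$.
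\end{proof}

\section{Review of Gromov's equation}
\label{sec:review}

Let $\B$ be the separable Banach manifold of $W^{1,4}$ maps $(D, \partial D) \to (\C^m, \Gamma)$, and let $\B_0$ be the component containing the constants. The map
\[
\dbar = \partial/\partial\bar{z} \colon \B \to L^4(D, \C^m)
\]
is smooth and Fredholm. By Riemann--Roch its index at $u$ is $m + \mu(u)$, and by elliptic regularity $u$ is smooth whenever $\dbar u$ is \cite[Appendices B and C]{MS}. We need Gromov's compactness theorem in the following form; see \cite{Gromov}, \cite[Chapter 4]{MS} and \cite{Frauenfelder}.

\begin{prop}[Gromov]
\label{prop:compactness}
Suppose that $u_\nu \in \B$ all have the same area $a$, and that $\dbar u_\nu \to g$ in $C^\infty(D, \C^m)$. After passing to a subsequence, there are a finite set $Z \subset \partial D$, a solution $v \in \B$ of $\dbar v = g$, and non-constant holomorphic discs $w_1, \dots, w_r \in \B$ with $r \geq |Z|$, such that
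\[
u_\nu \to v \text{ in } C^\infty_{\mathrm{loc}}(D \setminus Z) \quad \text{and} \quad a = \omega(v) + \omega(w_1) + \dots + \omega(w_r).
\]
\end{prop}

This is the usual theorem for pseudoholomorphic discs, applied to graphs. Indeed, with $g_\nu = \dbar u_\nu$, the graph of $u_\nu$ in $D \times \C^m$ has boundary on $\partial D \times \Gamma$ and is holomorphic for
\[
J_\nu(\zeta, \xi) = \big(i\zeta,\ i\xi - 2i g_\nu(z)\bar{\zeta}\big).
\]
These structures converge, and are tamed by a product form which is large on the first factor. The graphs have constant area, and they stay in a bounded set by the maximum principle, since $\Delta u_\nu = 4\,\partial g_\nu/\partial z$ is uniformly bounded. Any bubble lies in a fibre $\{z\} \times \C^m$, where $J_\nu$ is standard and there are no non-constant holomorphic spheres.

By \cref{lem:bundle}(i), each $w_j$ has Maslov index at least $m$. So in the situation of \cref{prop:compactness} we have
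\begin{equation}
\label{eq:drop}
\mu(v) \leq \mu(u_\nu) - m|Z|.
\end{equation}

\section{Proof of \texorpdfstring{\cref{thm:main}}{Theorem 1}}
\label{sec:proof}

\subsection{Preliminaries}
\label{sec:prelim}

Fix a vector $c \in \C^m$ with $|c| > 1$. For a smooth map $h \colon D \to \C^m$ put $g_t = tc + t(1-t)h$, and define
\begin{align*}
\M &= \{(t,u) \in [0,1] \times \B_0 : \dbar u = g_t\}, \\
C &= \{(t,v) \in [0,1] \times \B : \dbar v = g_t,\ \mu(v) = -m\}.
\end{align*}

\begin{lem}
\label{lem:moduli}
For a suitable choice of $h$ the following hold.
\begin{enumerate}[(i)]
\item $\M$ is a regularly cut out $(m+1)$-manifold. Its boundary is the copy of $\Gamma$ formed by the constant maps at $t=0$.
\item $C$ is a closed $1$-manifold.
\item Every sequence in $\M$ has a subsequence which either converges in $\M$, or converges to an element of $C$ locally uniformly away from a single point of $\partial D$.
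\end{enumerate}
\end{lem}

\begin{proof}
There are no solutions at $t=1$. Indeed, $\dbar u = c$ would give $\pi c = \frac{1}{2i}\int_{\partial D} u\,dz$ by Stokes' theorem, and the right-hand side has norm at most $\pi$ because $\Gamma \subset S^{2m-1}$.

At $t=0$, a solution with $\mu \leq 0$ is holomorphic of non-positive area, and hence constant. The linearised operator at the constant $x$ is $\dbar$ with boundary values in $T_x\Gamma$. Elements of its kernel have zero area and so are constant. The kernel is thus $T_x\Gamma$, whose dimension equals the index, so the operator is surjective.

For $0<t<1$, let $h$ range over a separable Banach space of smooth maps which is dense in $L^4$, for instance the series $\sum a_{jk}z^j\bar{z}^k$ with $\sum 2^{j+k}|a_{jk}| < \infty$. The derivative of $(t,u,h) \mapsto \dbar u - g_t$ is surjective, since its image contains both a closed subspace of finite codimension and a dense subspace. By the Sard--Smale theorem \cite{SmaleSard}, for generic $h$ all solutions $(t,u)$ with $0<t<1$ are regular, and so form a manifold of local dimension $m + \mu(u) + 1$. This proves (i) and shows that $C$ is a $1$-manifold without boundary. Since $m - 2m + 1 < 0$, it also shows that there are no solutions with $\mu < -m$.

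Now apply \cref{prop:compactness} and \eqref{eq:drop}, after arranging that the parameters $t_\nu$ converge. For a sequence in $C$ we must have $Z = \varnothing$, so $C$ is compact. For a sequence in $\M$, either $Z = \varnothing$, or else $|Z| = 1$ and $\mu(v) = -m$.
\end{proof}

Fix such an $h$. Let $e_\pm \colon \M \to \Gamma$ and $f_\pm \colon C \to \Gamma$ be the maps given by evaluation at $\pm 1$, and write $e = e_+$ and $f = f_+$. Moving the evaluation point along $\partial D$ gives homotopies $e_- \simeq e$ and $f_- \simeq f$. The key step is the following.

\begin{lem}
\label{lem:ends}
There are open sets $W_-, W_+ \subset \M$ whose union has compact complement, and on each of which $e$ is homotopic to a map factoring through $f$.
\end{lem}

\begin{proof}
Consider the disjoint closed sets $D_\pm = \{z \in D : \pm\operatorname{Re} z \geq \frac12\}$ and the metric spaces $X_\pm = [0,1] \times C^0(D_\pm, \C^m)$. Restriction to $D_\pm$ maps $\M$ and $C$ continuously to $X_\pm$. It is injective on $C$, because two solutions with the same $t$ differ by a holomorphic map. We may thus view $C$ as a compact subset of $X_\pm$.

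Closed manifolds are absolute neighbourhood retracts, so there are an open neighbourhood $U_\pm$ of $C$ in $X_\pm$ and a retraction $r_\pm \colon U_\pm \to C$. Choose $\delta > 0$ such that any two maps to $\Gamma$ which are pointwise within $\delta$ of each other are homotopic. The continuous function
\[
(t,w) \mapsto \big|w(\pm 1) - f_\pm(r_\pm(t,w))\big|
\]
vanishes on $C$, so after shrinking $U_\pm$ we may assume it is everywhere less than $\delta$. Let $W_\pm$ be the preimage of $U_\pm$ in $\M$, and continue to write $r_\pm$ for the induced map $W_\pm \to C$. On $W_\pm$ we then have
\[
e \simeq e_\pm \simeq f_\pm \circ r_\pm \simeq f \circ r_\pm.
\]

If the closed set $\M \setminus (W_- \cup W_+)$ were not compact, then by \cref{lem:moduli}(iii) it would contain a sequence converging to an element of $C$ away from one point. That point lies outside $D_-$ or outside $D_+$. So the sequence converges to a point of $C$ in $X_-$ or in $X_+$, and eventually enters $W_-$ or $W_+$. This is a contradiction.
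\end{proof}

To work over $\Z$ we need one more observation.

\begin{lem}
\label{lem:orientation}
If $\Hom(\pi_2(\Gamma), \Z/2) = 0$ then $w_1(\M) = e^*w_1(\Gamma)$.
\end{lem}

\begin{proof}
The determinant lines of the linearisations of $\dbar$ form a real line bundle $\mathcal{L}$ on $\B_0$, whose pullback to the regular solution space $\M$ is isomorphic to $\det T\M$ \cite[Appendix A.2]{MS}. Evaluation at $1$ is defined on all of $\B_0$, so we can consider the homomorphism
\[
w = w_1(\mathcal{L}) - e^*w_1(\Gamma) \colon \pi_1(\B_0) \to \Z/2.
\]
Restriction to $\partial D$ is a homotopy equivalence from $\B_0$ to the space of contractible free loops in $\Gamma$. This space fibres over $\Gamma$, the constant loops form a section, and the fibre has fundamental group $\pi_2(\Gamma)$. So $\pi_1(\B_0)$ is generated by loops of constant maps together with the image of $\pi_2(\Gamma)$. The homomorphism $w$ vanishes on the former, because $\mathcal{L} = \det T\Gamma$ along the constants by the proof of \cref{lem:moduli}. It vanishes on the latter by hypothesis.
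\end{proof}

\subsection{The main argument}

We now combine \cref{lem:LS,lem:ends}.

\begin{prop}
\label{prop:main}
For every cover $\Gamma'$ of $\Gamma$ and every $k \leq m-2$, the map $H_k(C'; R) \to H_k(\Gamma'; R)$ induced by $f$ is surjective when $R = \Z/2$. If $m \geq 4$ then the same is true when $R = \Z$.
\end{prop}

\begin{proof}
Choose a proper smooth function $\rho \colon \M \to [0,\infty)$, and a regular value $s$ which exceeds all values of $\rho$ on the compact sets $\partial\M$ and $\M \setminus (W_- \cup W_+)$. Then $\rho^{-1}[0,s]$ is a compact cobordism from $\Gamma$ to the closed manifold $P = \rho^{-1}(s)$, and $P$ is contained in $W_- \cup W_+$. The map $e$ is defined on the whole cobordism and is the identity on $\Gamma$. Hence $e \colon P \to \Gamma$ has degree one over $\Z/2$. The first claim follows from \cref{lem:LS}, with $P_\pm = P \cap W_\pm$.

If $m \geq 4$ we may apply this with $k=2$ to the universal cover $\widetilde{\Gamma}$. By the Hurewicz theorem we obtain
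\[
\pi_2(\Gamma) \otimes \Z/2 \cong H_2(\widetilde{\Gamma}; \Z/2) = 0.
\]
By \cref{lem:orientation}, the integral orientation system of the cobordism is then $e^*\mathcal{O}$. So $e \colon P \to \Gamma$ has degree one over $\Z$, and \cref{lem:LS} applies again.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
It suffices to show that the double cover $\Lambda$ of $L$ from \cref{lem:bundle}(ii) is homeomorphic to $S^n$.

Suppose first that $n \geq 3$, and let $\Lambda'$ be any connected cover of $\Lambda$. Then $S^1 \times \Lambda'$ covers $\Gamma$. A $1$-manifold has no homology above degree $1$, so \cref{prop:main} gives
\[
H_k(\Lambda'; \Z) \oplus H_{k-1}(\Lambda'; \Z) \cong H_k(S^1 \times \Lambda'; \Z) = 0 \quad \text{for } 2 \leq k \leq n-1.
\]
Thus $H_k(\Lambda'; \Z) = 0$ for $1 \leq k \leq n-1$. If $\Lambda'$ corresponds to a cyclic subgroup of $\pi_1(\Lambda)$, then that subgroup is isomorphic to $H_1(\Lambda'; \Z)$ and is therefore trivial. So $\Lambda$ is simply connected, and taking $\Lambda' = \Lambda$ shows that it is a homotopy sphere. By the topological Poincar\'e conjecture \cite{Smale, Freedman, MT}, it is homeomorphic to $S^n$.

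Now suppose that $n=2$. The surface $\Lambda$ is a double cover, so it has even Euler characteristic. It is therefore enough to show that $b_1(\Lambda) = 0$. If not, then $H_1(S^1 \times \Lambda; \Q)$ has dimension at least $2$. The pullback of $C$ to $S^1 \times \Lambda$ consists of finitely many circles $C_i$, so we can choose $\gamma \in \pi_1(S^1 \times \Lambda)$ whose rational homology class $[\gamma]$ is non-zero and is not a rational multiple of any $[C_i]$. Let $\Gamma'$ be the cover of $S^1 \times \Lambda$ with fundamental group $\langle\gamma\rangle \cong \Z$.

Each compact component of $C'$ covers some $C_i$, say with degree $d$, and maps to a loop in $\Gamma'$ representing some power $\gamma^j$. Then $j[\gamma] = d[C_i]$, which forces $j=0$. Hence the map
\[
H_1(C'; \Z/2) \to H_1(\Gamma'; \Z/2) \cong \Z/2
\]
is zero. This contradicts the case $k = 1 = m-2$ of \cref{prop:main}, and completes the proof.
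\end{proof}

\end{document}
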